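\documentclass[a4paper,twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{Sharp bounds on the normal density and moment of inertia
of a superfluid moving in an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform superfluid of density $\rho$ and sound velocity $c$ that moves
with velocity $u$ has the zero-temperature normal density $\rho u^2/c^2$.
We show that this law is the equality case of a universal inequality.
Within Gross-Pitaevskii theory, including quantum pressure, every
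stationary state with mean current $J$ in any periodic potential obeys
$\rho_s\le\rho_s^0\,\Phi(J^2/\rho_s^0B_0)$. Here $\rho_s^0$ and $B_0$ are
the superfluid density and mean bulk modulus of the fluid at rest at the
same chemical potential, and $\Phi$ is an explicit decreasing function.
The potential may be strong and the state may contain vortices. At nonzero
current, equality holds only for uniform flow, but it can be approached for
every density profile of the fluid at rest. We also show that the Josephson
relation, the transverse current response and the phase twist at fixed
chemical potential give the same tensor $\rho_s$, and that Leggett's bound
acquires an additive flow term. Analogous inequalities hold for the moment
of inertia in a trap of any shape. All results extend to polytropic
equations of state.
\end{abstract}

\maketitle

\section{Introduction}

In the two-fluid picture \cite{Landau1941}, a Bose liquid at rest becomes
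entirely superfluid at zero temperature. Both an external potential and a
finite flow change this conclusion.

The effect of a potential on a fluid at rest is well understood. Leggett
bounded the superfluid density $\rho_s$ in terms of the density profile
\cite{Leggett}, and Saslow optimized the bound over all phase fields
\cite{Saslow}. These results have been tested in modulated condensates
\cite{Chauveau,Tao,Rabec} and applied to disordered and composite
potentials \cite{PerezCruz}. The Josephson relation has also been extended
to disordered fluids at rest \cite{Muller}.

The effect of flow on a uniform fluid was calculated by Zhang, Song and
Chen \cite{ZSC}. From phonon hydrodynamics they found, along the flow,
\begin{align}\label{ZSC}
\rho_n=\rho\frac{u^2}{c^2},\qquad
\rho_s=\rho\Big(1-\frac{u^2}{c^2}\Big),
\end{align}
and inferred a quantized moment of inertia in a thin ring. They also noted
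that the phase twist method gives a different $\rho_s$. The vanishing of
the differential stiffness at the Landau velocity is discussed
thermodynamically in Refs.~\cite{Andreev,Gouteraux}.

When flow and potential are both present, the sound velocities can be
written as derivatives of the energy of the moving state
\cite{Machholm,Taylor,Zawislak}. That energy must then be found for each
potential, for instance numerically, in the local density approximation
\cite{Watanabe}, or for weak inhomogeneity \cite{inhomSC}. Is there a law
that replaces Eq.~(\ref{ZSC}) for all potentials, and that does not require
solving for the moving state?

In this paper we derive such a law. For a dilute condensate with mean
current $\bJ$, the superfluid density in any direction $\bfe$ satisfies
\begin{align}\label{intro}
\frac{\rho_s(\bfe)}{\rho_s^0(\bfe)}&\le
2\cos\Big(\frac23\arcsin\frac{|\bJ\cdot\bfe|}{J_*}\Big)-1,\notag\\
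J_*^2&=\frac{8}{27}\,\rho_s^0(\bfe)\,g\av{n_0^2},
\end{align}
and there is no stationary state with $|\bJ\cdot\bfe|>J_*$. Here $g$ is the
coupling constant, and $n_0(\br)$ and $\rho_s^0$ belong to the fluid at
rest at the same chemical potential. For uniform flow, Eq.~(\ref{intro}) is
an equality and coincides with Eq.~(\ref{ZSC}). To our knowledge, no bound
of this kind has been given before. Our results are exact statements about
the mean-field equation and its linear (Bogoliubov) response. Quantum
depletion is neglected, as in Ref.~\cite{ZSC}.

Section II sets up the fluctuation energy of a general stationary flow.
Sections III and IV relate it to the superfluid and normal densities and
give a bound in terms of the moving state. Section V proves the main
inequality and discusses its sharpness. Section VI treats the moment of
inertia, and Sec.~VII summarizes.

\section{Hydrodynamic energy of a stationary flow}

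We set $\hbar=m=1$ and work in $d\le3$ dimensions. The grand potential per
unit volume is
\begin{align}
\Omega[\psi]=\Av{\frac12|\nabla\psi|^2+(V-\mu)n+\frac{g\,n^{1+\nu}}{1+\nu}},
\end{align}
with $n=|\psi|^2$, $g>0$ and $0<\nu<2$. The dilute Bose gas has $\nu=1$.
The potential $V(\br)$ is smooth and periodic, and $\av{\cdots}$ is the
average over a cell. The cell is arbitrary, so a disordered sample with
periodic boundary conditions is included. Traps are treated in Sec.~VI.

A stationary state is a nonzero solution $\psi=e^{i\bk\cdot\br}\phi(\br)$,
with $\phi$ periodic, of
\begin{align}\label{GP}
-\tfrac12\nabla^2\psi+(V-\mu+gn^\nu)\psi=0 .
\end{align}
It may have zeros. Its current $\bj=\mathrm{Im}\,\psi^*\nabla\psi$ obeys
$\nabla\cdot\bj=0$, and its local sound velocity is given by
$c^2=\nu gn^\nu$. The mean density, current and bulk modulus are
\begin{align}
\rho=\av{n},\qquad \bJ=\av{\bj},\qquad B=\av{nc^2}.
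\end{align}

We probe the state with a real vector field $\ba(\br)$. Replace
$\nabla\to\nabla+i\lambda\ba$ and $\psi\to\psi+\lambda\chi$ in $\Omega$.
The second derivative at $\lambda=0$ is
\begin{align}
Q[\chi;\ba]&=H[\chi]+2\av{\ba\cdot\delta\bj}+\av{n\ba^2},\label{Q}\\
H[\chi]&=\Av{|\nabla\chi|^2+2(V-\mu+gn^\nu)|\chi|^2
+\frac{c^2}{n}\delta n^2},\notag
\end{align}
where $\delta n=2\,\mathrm{Re}\,\psi^*\chi$ and
$\delta\bj=\mathrm{Im}(\psi^*\nabla\chi+\chi^*\nabla\psi)$.

Multiplying $\psi+\lambda\chi$ by $e^{i\lambda\theta}$ is equivalent to
adding $\nabla\theta$ to $\ba$. Changes of the wave function of order
$\lambda^2$ do not contribute to $Q$, because $\psi$ is stationary.
Therefore
\begin{align}\label{gauge}
Q[\chi+i\theta\psi;\ba]=Q[\chi;\ba+\nabla\theta].
\end{align}
For $\chi=\psi(\eta/2+i\theta)$ with real $\eta$ and $\theta$,
Eqs.~(\ref{GP}) and (\ref{gauge}) and an integration by parts give
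\begin{align}\label{hydro}
Q=\Av{n\bw^2+2\eta\,\bj\cdot\bw+nc^2\eta^2+\frac n4(\nabla\eta)^2},
\end{align}
with $\bw=\ba+\nabla\theta$. This extends the phonon Hamiltonian of
Ref.~\cite{ZSC} to nonuniform flow and retains the quantum pressure. If
$\psi$ has no zeros, every $\chi$ is of this form. Otherwise these $\chi$
are still admissible trial functions.

We define the stiffness
\begin{align}\label{S}
S[\ba]=\inf_\chi Q[\chi;\ba],
\end{align}
where $\chi$ obeys the same Bloch condition as $\psi$, and write
$\rho_s(\bfe)=S[\bfe]$ for a constant unit vector $\bfe$. We call the state
\emph{stable} if $H[\chi]>0$ for all such $\chi$ except the real multiples
of $i\psi$. By ellipticity, $H$ is then bounded below by a positive
multiple of $\|\chi\|^2=\av{|\chi|^2+|\nabla\chi|^2}$ on the orthogonal
complement of $i\psi$. The infimum is attained, and
$\rho_s(\bfe)=\bfe\cdot\rho_s\cdot\bfe$ with a symmetric tensor $\rho_s$.
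Stability is needed to interpret $S$ as a response coefficient. Our upper
bounds on $S$ do not use it.

Finally, let $\psi_0=\sqrt{n_0}$ be the periodic minimizer of $\Omega$ at
the same $\mu$, which we call the fluid at rest. Equation~(\ref{GP}) gives
$\Omega[|\psi|]\le\Omega[\psi]=-B/(1+\nu)<0$. Hence $\psi_0$ is nonzero,
and it is strictly positive by the maximum principle. Its properties carry
the index $0$. Since it has no current, the optimal $\eta$ in
Eq.~(\ref{hydro}) vanishes, and
\begin{align}\label{Saslow}
S_0[\ba]=\Sigma_{n_0}[\ba],\quad
\Sigma_n[\ba]\equiv\inf_\theta\av{n(\ba+\nabla\theta)^2}.
\end{align}
This is Saslow's expression \cite{Saslow}. Thus $\rho_s^0$ and $B_0$ can
both be obtained from the density profile at rest.

\section{Superfluid density}

We first check that the tensor $\rho_s$ of a stable state agrees with the
usual definitions.

By the implicit function theorem, a stable state belongs to a
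differentiable family labeled by $(\mu,\bk)$. A constant $\ba$ is a shift
of $\bk$, so
\begin{align}\label{twist}
(\rho_s)_{\alpha\beta}
=\frac{\partial^2\Omega}{\partial k_\alpha\partial k_\beta}\Big|_\mu
=\frac{\partial J_\alpha}{\partial k_\beta}\Big|_\mu .
\end{align}
This is the phase twist definition \cite{Fisher} at fixed $\mu$. At fixed
density, the relation $\partial_\bk\rho=-\partial_\mu\bJ$ gives instead
\begin{align}\label{fixedrho}
\tilde\rho_s(\bfe)=\rho_s(\bfe)
+\frac{(\bfe\cdot\partial_\mu\bJ)^2}{\partial_\mu\rho}.
\end{align}
For uniform flow along $\bfe$ the last term is $\rho u^2/c^2$. The
disagreement noted in Ref.~\cite{ZSC} is therefore the standard difference
between two ensembles.

The sound velocities along $\pm\bfe$ are known to be
$c_\pm=\sqrt{E_{\rho\rho}E_{kk}}\pm E_{\rho k}$, where $E(\rho,\bk)$ is the
energy density and the $k$ derivatives are along $\bfe$
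\cite{Machholm,Taylor}. Since $E_{kk}=\tilde\rho_s(\bfe)$,
Eq.~(\ref{fixedrho}) gives
\begin{align}\label{sound}
\rho_s(\bfe)=c_+c_-\,\partial_\mu\rho .
\end{align}
So $\rho_s$ can also be measured in a closed sample.

To obtain the Josephson relation \cite{Josephson}, assume that $\rho_s$ is
positive definite. Take a small $\bq\ne0$ commensurate with the lattice,
and average over a common period. For
$\ba=\sqrt2(\ba_1\cos\bq\cdot\br+\ba_2\sin\bq\cdot\br)$, the linearized
equation closes on fluctuations of the form
\begin{align}
\chi&=i\theta\psi+\sqrt2(\chi_1\cos\bq\cdot\br+\chi_2\sin\bq\cdot\br),
\notag\\
\theta&=\sqrt2(\tau_1\cos\bq\cdot\br+\tau_2\sin\bq\cdot\br).
\end{align}
Here $\tau_{1,2}$ are real numbers, and $\chi_{1,2}$ obey the Bloch
condition of $\psi$ and are orthogonal to $i\psi$. Put
$\bw_1=\ba_1+\tau_2\bq$ and $\bw_2=\ba_2-\tau_1\bq$. Using
Eq.~(\ref{gauge}) and averaging the sines and cosines, we find
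\begin{align}
Q=\sum_{l=1,2}\Big\{Q[\chi_l;\bw_l]
+O(q)\big(\|\chi_l\|^2+\bw_l^2\big)\Big\}.
\end{align}
By stability the minimizing $\chi_l$ are $O(|\bw_1|+|\bw_2|)$, so
\begin{align}\label{longwave}
\min_{\chi_1,\chi_2}Q=[1+O(q)]\sum_l\bw_l\cdot\rho_s\cdot\bw_l .
\end{align}

The static Green's function at momentum $\bk+\bq$ is the response to the
source $h=e^{i(\bk+\bq)\cdot\br}$,
\begin{align}
-G(\bq,0)=\max_\chi\big\{2\,\mathrm{Re}\av{h^*\chi}-\tfrac12H[\chi]\big\}.
\end{align}
The phase part of the source term is
$\sqrt2\,\mathrm{Re}[(\tau_2+i\tau_1)\av{\phi}]$. The remainder is
$O(\|\chi_1\|+\|\chi_2\|)$, and it changes the maximum at fixed $\tau$ by
$O(1+q|\tau|)$. We use Eq.~(\ref{longwave}) with $\ba=0$ and maximize over
$\tau$, which is $O(q^{-2})$. The result is
\begin{align}\label{Jos}
-G(\bq,0)=\frac{|\av{\phi}|^2}{\bq\cdot\rho_s\cdot\bq}+O(1/q).
\end{align}
This is the Josephson relation for a nonuniform moving superfluid. As at
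rest \cite{Muller}, its numerator is the coherent density $|\av\phi|^2$.

\section{Normal density}

Now add the perturbation $-\lambda\av{\ba\cdot\bj}$ to $\Omega$. By
Eq.~(\ref{Q}), the linear response is
\begin{align}\label{response}
\frac{\av{\ba\cdot\delta\bj}}{\lambda}
&=\max_\chi\{2\av{\ba\cdot\delta\bj}-H[\chi]\}\notag\\
&=\av{n\ba^2}-\min_\chi Q[\chi;\ba].
\end{align}
For $\ba=\sqrt2\,\bfe\cos\bq\cdot\br$ this is the static current-current
correlation function $\Pi(\bfe,\bq)$. Minimizing Eq.~(\ref{longwave}) over
$\tau$ gives
\begin{align}
\lim_{q\to0}\Pi(\bfe,\bq)=\rho-\rho_s(\bfe)
+\frac{(\bfe\cdot\rho_s\cdot\hat\bq)^2}{\rho_s(\hat\bq)} .
\end{align}
The longitudinal response is $\rho$. If $\bfe$ is a principal axis of
$\rho_s$, every transverse $\hat\bq$ gives the normal density
\begin{align}\label{sum}
\rho_n(\bfe)=\rho-\rho_s(\bfe).
\end{align}
For other $\bfe$ in three dimensions, Eq.~(\ref{sum}) is the smallest
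transverse response, reached when $\hat\bq$ is perpendicular to both $\bfe$
and $\rho_s\cdot\bfe$. We use Eq.~(\ref{sum}) to define $\rho_n$ in the
remaining cases.

A first bound follows by taking $\eta$ constant in Eq.~(\ref{hydro}), which
costs no quantum pressure. Since $\nabla\cdot\bj=0$, the average
$\av{\bj\cdot\bw}=\av{\bj\cdot\ba}$ does not depend on $\theta$. The
minimizations over $\theta$ and $\eta$ therefore decouple, and
\begin{align}\label{first}
S[\ba]\le\Sigma_n[\ba]-\frac{\av{\ba\cdot\bj}^2}{B}.
\end{align}
With $\mathbf{u}=\bJ/\rho$ and $\bar c^{\,2}=B/\rho$, this reads
\begin{align}\label{additive}
\rho_n(\bfe)\ge\big(\rho-\Sigma_n[\bfe]\big)
+\rho\frac{(\mathbf{u}\cdot\bfe)^2}{\bar c^{\,2}} .
\end{align}
The first term is the nonnegative Leggett-Saslow contribution of the
density modulation. The second has the form of Eq.~(\ref{ZSC}). The two
contributions add, whatever the strength of the potential.

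For a rectangular cell, restricting $\theta$ to functions of $x$ gives
\begin{align}
\rho_s(\hat{\mathbf{x}})\le\av{1/\bar n(x)}^{-1}-J_x^2/B ,
\end{align}
where $\bar n(x)$ is the density averaged over the other coordinates. This
is strictly stronger than Leggett's upper bound \cite{Leggett} whenever
$J_x\ne0$.

\section{Universal bound from the fluid at rest}

Equation~(\ref{additive}) still involves the density of the moving state.
We now eliminate it. Define
\begin{align}
p(s)=\frac2\nu s^2(1-s^\nu).
\end{align}
This function rises to its maximum $X_c=(1+\nu/2)^{-1-2/\nu}$ at
$\zeta_c=(1+\nu/2)^{-1/\nu}$, and then decreases, passing through zero at
$s=1$. For $0\le X\le X_c$, let $\zeta\in[\zeta_c,1]$ solve $p(\zeta)=X$,
and put
\begin{align}\label{Phi}
\Phi(X)=\zeta-\frac{X}{\zeta^{1+\nu}} .
\end{align}
It decreases continuously from $\Phi(0)=1$ to $\Phi(X_c)=0$.

Our main result is the following. \emph{For every potential, every
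stationary state and every direction $\bfe$,}
\begin{align}
X\equiv\frac{(\bJ\cdot\bfe)^2}{\rho_s^0(\bfe)B_0}&\le X_c,\label{current}\\
\rho_s(\bfe)&\le\rho_s^0(\bfe)\,\Phi(X).\label{main}
\end{align}
\emph{If $\bJ\cdot\bfe\ne0$, equality holds in Eq.~(\ref{main}) if and only
if $V$ is constant and the state is a uniform flow along $\pm\bfe$ with
$u\le c$.}

For $\nu=1$ one has $X_c=8/27$ and $\Phi=3\zeta-2$. Solving the cubic
equation for $\zeta$ then gives Eq.~(\ref{intro}).

\subsection{Comparison with the fluid at rest}

Write $\psi=\psi_0f$ and $s=|f|^2=n/n_0$. This factorization is due to
Lassoued and Mironescu in Ginzburg-Landau theory \cite{LM}. Combining
Eq.~(\ref{GP}) for $\psi$ and for $\psi_0$ removes the potential:
\begin{align}\label{feq}
-\nabla\cdot(n_0\nabla f)=\frac2\nu\,n_0c_0^2(1-s^\nu)f .
\end{align}
Multiply by $W(s)f^*$, where $W$ is a real Lipschitz function, take the
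real part and average. This gives
\begin{align}\label{identity}
&\Av{n_0\Big[W|\nabla f|^2+\frac12W'(\nabla s)^2\Big]}\notag\\
&\qquad=\frac2\nu\av{n_0c_0^2\,s(1-s^\nu)W}.
\end{align}

First choose $W=s^{-1/2}-s^{-1}$ for $s>1$, and $W=0$ otherwise. Then
$W\ge0$ and $W+2sW'\ge0$. Since $(\nabla s)^2\le4s|\nabla f|^2$, the left
side is nonnegative. The right side is negative if $s>1$ anywhere. Hence
\begin{align}\label{sle1}
0\le s\le1 .
\end{align}
This argument uses only that $\psi_0$ is a positive periodic solution of
Eq.~(\ref{GP}), so it also shows that such a solution is unique.

Next choose $W=s\,\sigma(s)$, where $\sigma$ is smooth, positive and
nondecreasing on $[0,1]$. The term with $W'$ is then nonnegative. Also,
$\bj=n_0\,\mathrm{Im}f^*\nabla f$ implies $\bj^2\le n_0^2s|\nabla f|^2$.
Therefore
\begin{align}\label{weighted}
\Av{\sigma(s)\frac{\bj^2}{n_0}}\le\av{n_0c_0^2\,p(s)\,\sigma(s)} .
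\end{align}
Both multipliers are regular at $s=0$, so vortices cause no difficulty.

\subsection{Proof of the bound}

We keep the probe $\ba$ general, for use in Sec.~VI. Let
$F=\av{\ba\cdot\bj}$. If $F=0$, Eqs.~(\ref{first}) and (\ref{sle1}) already
give $S\le S_0$. Otherwise, fix any smooth periodic $\theta$ and define
\begin{align}
S_\theta=\av{n_0(\ba+\nabla\theta)^2},\quad
\bv=t(\ba+\nabla\theta),\quad t=\frac{F}{S_\theta}.
\end{align}
Because $\nabla\cdot\bj=0$,
\begin{align}\label{D}
\av{n_0\bv^2}=\av{\bj\cdot\bv}=t^2S_\theta\equiv D .
\end{align}
Put $Y=D/B_0=F^2/(S_\theta B_0)$. The Cauchy-Schwarz inequality and
Eq.~(\ref{weighted}) with $\sigma=1$ give
\begin{align}\label{chain}
D\le\av{\bj^2/n_0}\le\av{n_0c_0^2\,p(s)}\le X_cB_0 ,
\end{align}
so that $Y\le X_c$.

Suppose $Y<X_c$, and let $\zeta\in(\zeta_c,1)$ solve $p(\zeta)=Y$. Then
$p'(\zeta)<0$. Introduce the positive constants
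\begin{align}\label{constants}
b&=\frac{Y}{\zeta^{1+\nu}},&
\beta&=\frac{Y+(1+\nu)b^2\zeta^\nu}{|p'(\zeta)|},\notag\\
A&=\zeta+\beta,& C&=(b+\beta)Y .
\end{align}
We claim that $A>1$ and that
\begin{align}\label{scalar}
b^2s^{1+\nu}+\frac{\beta^2p(s)}{A-s}\le C\qquad(0\le s\le1),
\end{align}
with equality only at $s=\zeta$. To see this, consider for $s\ge0$
\begin{align}
R(s)=(A-s)(C-b^2s^{1+\nu})-\beta^2p(s).
\end{align}
Since $C-b^2\zeta^{1+\nu}=\beta Y$, the choice (\ref{constants}) gives
$R(\zeta)=R'(\zeta)=0$. Moreover,
\begin{align}
\frac{R'(s)}{s^{1+\nu}}={}&(2+\nu)\Big(b^2+\frac{2\beta^2}{\nu}\Big)
-\frac{C}{s^{1+\nu}}\notag\\
&-\frac{(1+\nu)Ab^2}{s}-\frac{4\beta^2}{\nu s^\nu}
\end{align}
is strictly increasing. Thus $R'$ changes sign only at $\zeta$, from
negative to positive, and $R(s)>0$ for all $s\ne\zeta$. In particular
$R(A)=-\beta^2p(A)>0$, which requires $A>1$. Dividing $R$ by $A-s$ proves
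Eq.~(\ref{scalar}).

Now insert $\bw=\bv$ and $\eta=-b$ in Eq.~(\ref{hydro}). As
$S[t\ba]=t^2S[\ba]$, we have
\begin{align}\label{trial}
t^2S[\ba]\le\av{n_0s\bv^2}-2bD+b^2\av{n_0c_0^2s^{1+\nu}} .
\end{align}
The first term requires care, because the density need not be depleted
where the trial flow $\bv$ is large. We tie it to the true current by
expanding $[n_0(A-s)\bv-\beta\bj]^2\ge0$:
\begin{align}\label{square}
n_0s\bv^2\le An_0\bv^2-2\beta\,\bj\cdot\bv
+\frac{\beta^2\bj^2}{n_0(A-s)} .
\end{align}
The weight $\sigma=1/(A-s)$ is positive and increasing on $[0,1]$, so
Eq.~(\ref{weighted}) applies to the last term. Together with
Eqs.~(\ref{D}) and (\ref{scalar}), this yields
\begin{align}\label{final}
t^2S[\ba]&\le(A-2\beta-2b)D\notag\\
&\quad+\Av{n_0c_0^2\Big[b^2s^{1+\nu}+\frac{\beta^2p(s)}{A-s}\Big]}\notag\\
&\le(A-2\beta-2b)D+CB_0=(\zeta-b)D .
\end{align}
That is, $S[\ba]\le S_\theta\,\Phi(Y)$.

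Finally, choose a sequence of phases for which $S_\theta$ decreases
strictly to $S_0[\ba]$. Then $Y$ increases strictly to
$X=F^2/(S_0B_0)$. Equation~(\ref{chain}) gives $X\le X_c$, so $Y<X_c$ along
the sequence. By continuity of $\Phi$,
\begin{align}\label{general}
S[\ba]\le S_0[\ba]\,\Phi\Big(\frac{\av{\ba\cdot\bj}^2}{S_0[\ba]B_0}\Big).
\end{align}
Setting $\ba=\bfe$ proves Eqs.~(\ref{current}) and (\ref{main}).

\subsection{Equality and sharpness}

For uniform flow along $\bfe$ with $u\le c$, minimizing Eq.~(\ref{hydro})
first over $\eta$ and then over $\theta$ gives Eq.~(\ref{ZSC}). Equality of
the chemical potentials means $gn_0^\nu=g\rho^\nu+u^2/2$. The ratio
$\zeta=\rho/n_0$ therefore satisfies
\begin{align}
\zeta=\Big(1+\frac{\nu u^2}{2c^2}\Big)^{-1/\nu}\!,\quad
X=\zeta^{2+\nu}\frac{u^2}{c^2}=p(\zeta).
\end{align}
Hence $n_0\Phi(X)=\rho(1-u^2/c^2)$, and the bound is attained. In this
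uniform case, $X=X_c$ is the classical maximum flux of a polytropic gas
\cite{LL}, and for $\nu=1$ the Ginzburg-Landau depairing current
\cite{Tinkham}.

Conversely, assume equality in Eq.~(\ref{main}) with $X>0$. Take the smooth
$\theta$ that minimizes Eq.~(\ref{Saslow}), so that $Y=X$. If $X<X_c$,
Eqs.~(\ref{scalar}) and (\ref{square}) must be equalities everywhere. If
$X=X_c$, every step of Eq.~(\ref{chain}) must be an equality. In both cases
$s\equiv\zeta$ and $\bj=n_0\bv$.

For constant $s$, multiplying Eq.~(\ref{feq}) by $f^*$ and taking the real
part gives $\bj^2=n_0^2c_0^2\,p(\zeta)$ pointwise. Thus
$n_0\propto|\bv|^{2/\nu}$, and current conservation becomes
$\nabla\cdot(|\bv|^{2/\nu}\bv)=0$. Since $\bv-t\bfe$ is the gradient of a
periodic function,
\begin{align}
\big\langle(|\bv|^{2/\nu}\bv-|t|^{2/\nu}t\bfe)\cdot(\bv-t\bfe)\big\rangle=0 .
\end{align}
The integrand is positive unless $\bv=t\bfe$, by strict convexity of
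$|\bv|^{2+2/\nu}$. So $\bv$, $n_0$, $n$ and $\bj$ are constant, and
Eq.~(\ref{GP}) for $\psi_0$ shows that $V$ is constant. The condition
$\zeta\ge\zeta_c$ means $u\le c$. This completes the proof.

Although equality requires uniformity, the bound is optimal for strongly
modulated fluids as well. The Appendix shows that, for any profile
$n_0(\br)$ and any $0<X<X_c$, stable states approach it when the healing
length is large compared with the period. Thus $\Phi$ cannot be lowered,
even if it is allowed to depend on the shape of $n_0$.

A simpler consequence follows from
$(1-\zeta^\nu)/\nu\le-\ln\zeta\le(1-\zeta)/\zeta$. This gives
$\zeta\le1-X/2$, and hence $\Phi(X)\le1-3X/2$. As an inequality between
symmetric tensors,
\begin{align}\label{tensor}
\rho_s\le\rho_s^0-\frac32\,\frac{\bJ\otimes\bJ}{B_0}.
\end{align}
The constant $3/2$ does not depend on $\nu$, and slow uniform flow shows
that it is optimal.

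\subsection{Layered potentials}

For $V=V(x)$, the same function also provides a bound in the opposite
direction. Given $J$, define $X(x)=J^2/(n_0^2c_0^2)$, and suppose that its
maximum satisfies $X_{\max}<X_c$. We seek $f=y\,e^{i\vartheta}$ with
$\vartheta'=J/(n_0y^2)$. Equation~(\ref{feq}) becomes
\begin{align}
-(n_0y')'=n_0c_0^2\,[p(y^2)-X(x)]/y^3 .
\end{align}
The right side is nonnegative at $y^2=\zeta(X_{\max})$ and nonpositive at
$y=1$. These constants are ordered sub- and supersolutions, so monotone
iteration \cite{Sattinger} gives a periodic solution between them.

For this state, drop the last term of Eq.~(\ref{hydro}) and minimize over
$\eta$ at each point. With $s=y^2\ge\zeta(X_{\max})$,
\begin{align}
Q\ge\Av{n_0\Big[s-\frac{X(x)}{s^{1+\nu}}\Big]\bw^2}
\ge\Phi(X_{\max})\av{n_0\bw^2}.
\end{align}
For $\ba=0$ this shows that the state is stable, as expected for locally
subsonic flow (compare Refs.~\cite{Watanabe,Henning}). For
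$\ba=\hat{\mathbf{x}}$, we use $\rho_s^0(\hat{\mathbf{x}})=\av{1/n_0}^{-1}$
and Eq.~(\ref{main}) to obtain
\begin{align}\label{twosided}
\Phi(X_{\max})\le\rho_s(\hat{\mathbf{x}})\av{1/n_0}\le\Phi(\bar X),
\end{align}
where $\bar X$ is the mean of $X(x)$ with weight $n_0c_0^2$.

For example, if $\nu=1$ and $n_0=\rho_0(1+\alpha\cos k_Lx)$ with
$0\le\alpha<1$, then
\begin{align}
X_{\max}&=\frac{J^2}{g\rho_0^3(1-\alpha)^3},\notag\\
\bar X&=\frac{J^2}{g\rho_0^3(1+\alpha^2/2)\sqrt{1-\alpha^2}} .
\end{align}

\section{Moment of inertia}

Now let $V$ be a smooth trap of any shape in two or three dimensions, with
$V\to\infty$ at infinity. This includes wide rings with weak links. In this
section $\av{\cdots}$ denotes the integral over space, and stationary
states have finite energy and decay exponentially.

Take $\ba=\hat{\mathbf{z}}\times\br$. Then $L=\av{\ba\cdot\bj}$ is the
angular momentum, and $I_{\rm rig}=\av{n\ba^2}$ is the rigid moment of
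inertia. Rotating the trap at angular velocity $\omega$ adds $-\omega L$ to
$\Omega$. For a stable state, Eq.~(\ref{response}) gives
\begin{align}
I\equiv\frac{\partial L}{\partial\omega}\Big|_{\mu,\,\omega=0}
=I_{\rm rig}-S[\ba].
\end{align}

The proofs of Eqs.~(\ref{first}) and (\ref{general}) carry over with
compactly supported phases $\theta$. Here $S_0[\ba]>0$, since $\ba$ has
nonzero curl. No boundary term arises in Eq.~(\ref{identity}). Indeed,
$\sqrt s\,W(s)$ is bounded for both choices of $W$, so the flux is at most
a constant times $|\psi_0\nabla\psi-\psi\nabla\psi_0|$, which is
integrable. We obtain
\begin{align}
I&\ge I_{\rm irr}+L^2/B,\label{I1}\\
I_{\rm rig}-I&\le\Delta I_0\,\Phi\Big(\frac{L^2}{B_0\Delta I_0}\Big).
\label{I2}
\end{align}
Here $I_{\rm irr}=I_{\rm rig}-\Sigma_n[\ba]\ge0$ is the irrotational value
for the actual density, and $\Delta I_0=I_{\rm rig}^0-I^0$ is the
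nonclassical rotational inertia of the ground state at the same $\mu$.

For a dilute gas, $B$ is twice the interaction energy $E_{\rm int}$. The
condition $X\le X_c$ then shows that every stationary state, with any
number of vortices, obeys
\begin{align}
L^2\le\frac{16}{27}\,E^0_{\rm int}\,\Delta I_0 .
\end{align}

Consider in particular an axially symmetric trap and a state with winding
number $\ell$ and $N$ atoms, so that $L=\ell N$. Rotation only replaces
$\mu$ by $\mu+\ell\omega$. Restoring $\hbar$,
\begin{align}
I=\ell^2\hbar^2\,\frac{\partial N}{\partial\mu}
\ge\frac{\ell^2\hbar^2N^2}{B} .
\end{align}
In a thin ring of uniform density, $\partial N/\partial\mu=N/mc^2$ and
$B=Nmc^2$. Both sides then equal the quantized value $2\ell^2M\xi^2$ of
Ref.~\cite{ZSC}, with $M=Nm$ and $\xi=\hbar/(\sqrt2mc)$. That value is thus
an equality case of Eq.~(\ref{I1}).

The ensemble matters for a measurement. As in Eq.~(\ref{fixedrho}), the
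response at fixed atom number is
\begin{align}
I_N=I-(\partial_\mu L)^2/\partial_\mu N .
\end{align}
It vanishes in an axially symmetric trap, as conservation of $L$ requires.
The quantized moment of inertia therefore describes a ring that exchanges
atoms with a reservoir. For an isolated cloud, Eqs.~(\ref{I1}) and
(\ref{I2}) constrain the combination
$I_N+(\partial_\mu L)^2/\partial_\mu N$.

\section{Summary}

We have shown that the law $\rho_n=\rho u^2/c^2$ of a uniform moving
superfluid is extremal. Among all potentials with given superfluid density
and bulk modulus at rest, the uniform fluid can carry the largest current,
and it retains the largest superfluid density at every current. The bound,
Eq.~(\ref{main}), holds for all stationary states and is asymptotically
attained for every density profile. For layered potentials the same
function gives a two-sided estimate, and in traps it bounds the moment of
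inertia.

Through Eq.~(\ref{sound}), the bound could be tested by comparing the two
sound velocities of a persistent current in a modulated ring with density
images of the gas at rest. Whether a similar inequality holds beyond
mean-field theory remains open.

\appendix*
\section{Optimality for every density profile}

Fix a smooth positive periodic $n_0$. Set $g=\epsilon^2$ and
$V=\mu+\nabla^2\psi_0/(2\psi_0)-gn_0^\nu$. By the uniqueness noted after
Eq.~(\ref{sle1}), the fluid at rest has density $n_0$ for every
$\epsilon>0$. So $\rho_s^0$ is fixed, and $B_0=\nu\epsilon^2\Lambda$ with
$\Lambda=\av{n_0^{1+\nu}}$.

We seek $f=y\,e^{i\epsilon(\bK\cdot\br+\theta)}$ with
$y=\bar y+\epsilon^2y_1$, where $\bar y$ is a constant and $y_1$ and
$\theta$ are periodic with zero mean. Equation~(\ref{feq}) becomes
\begin{align}
\nabla\cdot[n_0y^2(\bK+\nabla\theta)]&=0,\label{A1}\\
-\nabla\cdot(n_0\nabla y_1)&=2n_0^{1+\nu}y(1-y^{2\nu})\notag\\
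&\quad-n_0y(\bK+\nabla\theta)^2 .\label{A2}
\end{align}
At $\epsilon=0$, Eq.~(\ref{A1}) says that $\theta$ minimizes
Eq.~(\ref{Saslow}) for $\ba=\bK$. The average of Eq.~(\ref{A2}) then fixes
$\zeta=\bar y^2$ through
\begin{align}\label{A3}
2\Lambda(1-\zeta^\nu)=\bK\cdot\rho_s^0\cdot\bK ,
\end{align}
and its zero-mean part fixes $y_1$.

For $\zeta>0$, the linearization in $(\theta,\bar y,y_1)$ at this solution
is triangular. Two of its diagonal entries are nonzero multiples of
$\nabla\cdot n_0\nabla$ acting on zero-mean functions. The third is a
nonzero multiple of $\nu\Lambda\zeta^\nu$. It is therefore invertible in
H\"older spaces, and the implicit function theorem gives a solution that is
smooth in $(\epsilon,\bK)$ for small $\epsilon$.

This state has no zeros, and it is stable for small $\epsilon>0$. In
Eq.~(\ref{hydro}) with $\ba=0$, the cross term equals
$2\av{(\eta-\av\eta)\,\bj\cdot\nabla\theta}$, where $\bj=O(\epsilon)$. By
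the Poincar\'e inequality it is at most half the sum of the two gradient
terms. Thus $H>0$ unless $\eta=0$ and $\theta$ is constant.

As $\epsilon\to0$, we have $\bJ/\epsilon\to\zeta\,\rho_s^0\cdot\bK$,
together with its $\bK$ derivatives. Since $\bk=\epsilon\bK$,
Eqs.~(\ref{twist}) and (\ref{A3}) give
\begin{align}
\rho_s\to\zeta\rho_s^0
-\frac{(\rho_s^0\cdot\bK)\otimes(\rho_s^0\cdot\bK)}
{\nu\Lambda\zeta^{\nu-1}} .
\end{align}
Choose $\bK=K\bfe$ such that $\zeta$ takes any prescribed value in
$(\zeta_c,1)$. Then
\begin{align}
X&\to\frac{\zeta^2K^2\rho_s^0(\bfe)}{\nu\Lambda}=p(\zeta),\notag\\
\frac{\rho_s(\bfe)}{\rho_s^0(\bfe)}&\to
\zeta-\frac{p(\zeta)}{\zeta^{1+\nu}}=\Phi\big(p(\zeta)\big),
\end{align}
so Eq.~(\ref{main}) is saturated in the limit.

\end{document}
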